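\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Leak}{Leak}
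\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Side-Channel Resistance of Complementary Dual Algebraic Geometry Codes in Fixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear complementary dual (LCD) codes are used to mask data against side-channel attacks. Mesnager, Tang and Qi built LCD codes from algebraic curves for this purpose and left their resistance to such attacks for later study. We determine this resistance asymptotically, in every fixed characteristic $p$, for all algebraic geometry codes of positive rate whose genus is small compared with the length $n$. The attacker chooses an arbitrary function of each of the $n$ symbols and observes it through a fixed finite channel $W$. We prove that the best distinguishing advantage is $(\sigma_p(W)+o(1))^{d^\perp}$, where $d^\perp$ is the dual distance and $\sigma_p(W)$ is explicit. The advantage is exponentially small unless $W$ can carry $p$ messages without error, in which case every linear mask fails. Thus, at every positive rate, any amount of noise suffices in characteristic two, and Shamir's scheme withstands one noiseless bit per share in each fixed odd characteristic. Even without noise, a bounded number of bits from each symbol reveals only $o(n)$ bits about the data. The main step is a reduction, valid for all linear codes with dual distance proportional to $n$, from arbitrary leakage functions to linear ones.
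\end{abstract}

\begin{IEEEkeywords}
Linear complementary dual codes, algebraic geometry codes, side-channel attacks, local leakage resilience, analytic rank
\end{IEEEkeywords}

\section{Introduction}

A linear code $C\subseteq\F_q^n$ is an LCD code if $C\cap C^\perp=\{0\}$. These codes go back to Massey \cite{Mas}. Much of the present interest in them comes from direct sum masking \cite{BCC,CG}, where data $v\in C^\perp$ is stored as $v+c$ with a random mask $c\in C$. Mesnager, Tang and Qi \cite{MTQ} constructed LCD codes on elliptic, hyperelliptic and Hermitian curves as candidates for such masks. Soon afterwards, Jin and Xing \cite{JX} obtained LCD algebraic geometry (AG) codes above the Gilbert--Varshamov bound. Carlet, Mesnager, Tang, Qi and Pellikaan \cite{CMTQP} showed that for $q>3$ every linear code becomes LCD after scaling its coordinates. So LCD AG codes are plentiful. The question with which \cite{MTQ} ends is of a different kind: how well do they resist side-channel attacks?

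The dual distance $d^\perp$ answers this for an attacker who probes a few symbols, since fewer than $d^\perp$ symbols are independent of $v$. A physical side channel, however, leaks a little about \emph{every} symbol. This is the local leakage model of Benhamouda, Degwekar, Ishai and Rabin \cite{BDIR}. They proved that Shamir's scheme over prime fields withstands one leaked bit per share at high rate, and conjectured the same at every positive rate. After improvements such as \cite{KK}, Nguyen \cite{Ng26} and Sun and Wootters \cite{SW} passed rate $1/2$, and Zhang, Wang and Kong \cite{ZWK} reached $0.489$. Doron et al.\ \cite{Dor} obtained ramp schemes of every rate from random linear codes over prime fields.

The explicit elliptic, hyperelliptic and Hermitian codes of \cite{MTQ} are defined over extension fields, mostly of characteristic two, and there less is known. One trace per symbol already reveals a trace of the data, as in the repair schemes of Guruswami and Wootters \cite{GW}; see \cite{AA} for related attacks by subfield subcodes. The Fourier analysis of AG codes by Tjuawinata and Xing \cite{TX} applies at rates above $1/2$. For noisy leakage, the reduction to probing of Duc, Dziembowski and Faust \cite{DDF} needs the noise to be large when the rate is small. Small noise was treated for additive masking, which has rate close to $1$, in \cite{DFS}.

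In this paper we settle the question asymptotically in every fixed characteristic $p$. Let $W$ be a channel with finite input and output alphabets, and put
\begin{equation}\label{sigma}
\sigma_p(W)=\max_{a_0,\dots,a_{p-1}}\ \frac1p\sum_{\ell}\Big|\sum_{y=0}^{p-1}W(\ell\mid a_y)\,\zeta^y\Big|,\qquad \zeta=e^{2\pi i/p},
\end{equation}
where the $a_y$ range over the inputs and $\ell$ over the outputs. For AG codes of rate bounded away from $0$ and genus $o(n)$, we prove the following (Theorem \ref{main}).
\begin{itemize}
\item An attacker who sees an arbitrary function of each symbol through $W$ has optimal advantage $(\sigma_p(W)+o(1))^{d^\perp}$. No linear code of the same dimension has a better exponent.
\item An attacker who sees a bounded number of bits of each symbol, without noise, learns only $o(n)$ bits about the data.
\end{itemize}
We have $\sigma_p(W)<1$ unless $W$ has $p$ inputs that can never be confused. The result covers the codes of \cite{MTQ}, LCD codes on the Tsfasman--Vl\u adu\c t--Zink bound over large fixed fields, and Shamir's scheme over $\F_{p^m}$.

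The proof has two independent parts. The first (Theorem \ref{reduction}) applies to all linear codes with $d^\perp$ proportional to $n$: if $\F_p$-linear leakage functions reveal $o(n)$ bits, then so do arbitrary ones. It uses the inverse theorem of Tao and Ziegler \cite{TZ}, polynomial regularity \cite{BFHHL} and analytic rank \cite{Lov}. Gowers norms were first applied to local leakage by Nguyen \cite{Ng24}, and list recovery of the dual code appears in the analyses \cite{SW,ZWK}. The new ingredient is a count of multilinear forms of low rank on a code (Proposition \ref{count}). The second part (Proposition \ref{linear}) bounds linear leakage for AG codes. It starts from the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}; see also \cite{Jer}. Their root-finding step needs large characteristic, and we replace it by an argument with additive polynomials.

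Our constants depend on $p$ and are not explicit. In particular, the conjecture of \cite{BDIR} for prime fields is not addressed here. The model is leakage from a stored masked word, with an output alphabet of fixed size.

Section \ref{prel} fixes notation and recalls the tools. Section \ref{gene} reduces general leakage to linear leakage, and Section \ref{curves} bounds the linear leakage of AG codes. Section \ref{expl} gives the main theorem and applies it to explicit codes.

\section{Preliminaries}\label{prel}

Throughout, $p$ is a fixed prime and $q$ is a power of $p$. Constants may depend on $p$ but never on $q$. Logarithms are to base $p$, $[n]=\{1,\dots,n\}$, and $\Tr$ is the trace from $\F_q$ to $\F_p$. A function is \emph{$1$-bounded} if its modulus is at most $1$.

\subsection{Complementary dual codes and side channels}

Let $C\subseteq\F_q^n$ be a linear code with dual distance $d^\perp$, where $d^\perp=n+1$ if $C=\F_q^n$. Any $d^\perp-1$ coordinates of a uniform codeword are independent and uniform. For $T\subseteq[n]$, let $C_T$ be the subcode vanishing on $T$, regarded as a code on $[n]\setminus T$. Its dual distance is at least $d^\perp-|T|$.

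A \emph{side channel} is a stochastic matrix $W(\ell\mid a)$ with finitely many inputs $a$ and with outputs $\ell\in[M]$. An \emph{attack} is a tuple $\tau=(\tau_1,\dots,\tau_n)$ of arbitrary maps from $\F_q$ to the inputs of $W$. When the data is $v\in\F_q^n$, the attacker sees $\boldsymbol\ell\in[M]^n$ with probability
\[
\mu_v(\boldsymbol\ell)=\E_{c\in C}\prod_{i=1}^nW\big(\ell_i\mid\tau_i(v_i+c_i)\big).
\]
This depends only on the coset $v+C$. If $C$ is LCD, the cosets correspond exactly to the data $v\in C^\perp$. The definitions below make sense for any linear code.

\begin{definition}
The \emph{advantage} against $C$ is
\[
\Adv_W(C)=\max_{\tau,v,v'}\ \frac12\sum_{\boldsymbol\ell}|\mu_v(\boldsymbol\ell)-\mu_{v'}(\boldsymbol\ell)|.
\]
Taking for $W$ the noiseless channel on $[M]$, the \emph{total leakage} is
\[
\Leak_M(C)=\max_\tau\ \log\sum_{\boldsymbol\ell}\max_v\mu_v(\boldsymbol\ell).
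\]
The \emph{linear leakage} $\Lin_b(C)$ is the maximum of $\dim_{\F_p}\big(C^\perp\cap(S_1\times\dots\times S_n)\big)$ over all $\F_p$-subspaces $S_i\subseteq\F_q$ of dimension at most $b$.
\end{definition}

The second quantity is the maximal leakage of \cite{IWK}. It bounds the mutual information between the data and the observation for every distribution of the data. We identify $w\in\F_q$ with the linear form $x\mapsto\Tr(wx)$. If $\tau_i$ lists the values of a basis of $S_i$, then $\mu_v$ is uniform on a coset of a subspace of codimension $\dim_{\F_p}(C^\perp\cap\prod S_i)$. Hence
\begin{equation}\label{easy}
\Lin_b(C)\le\Leak_{p^b}(C).
\end{equation}

In \eqref{sigma} we always have $\sigma_p(W)\le1$. Equality holds exactly when some $p$ rows of $W$ have pairwise disjoint supports. For $p=2$, $\sigma_2(W)$ is the largest statistical distance between two rows. By convexity, the maximum in \eqref{sigma} does not change if convex combinations of rows are allowed.

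\subsection{Generalized algebraic geometry codes}

Let $\mathcal X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$. Let $D=P_1+\dots+P_n$ be a sum of distinct rational points. Let $G$ be a divisor with support disjoint from $D$ and $2g-2<\deg G<n$. For $\mathbf a\in(\F_q^*)^n$, put
\[
\mathcal{GC}(D,G,\mathbf a)=\{(a_1f(P_1),\dots,a_nf(P_n)):f\in\cL(G)\}.
\]
This code has dimension $k=\deg G+1-g$ and minimum distance at least $n-\deg G$. Its dual is obtained by scaling the evaluations of $\cL(H)$ at the $P_i$, where $H$ has support disjoint from $D$ and
\begin{equation}\label{dual}
\deg H=n-\deg G+2g-2.
\end{equation}
Consequently $k+1-g\le d^\perp\le k+1$. See \cite{Sti} for these facts.

\subsection{Multilinear forms and polynomials}

Let $V$ be a finite $\F_p$-vector space. For a $j$-linear form $\varphi:V^j\to\F_p$, put $\bias\varphi=\E\,\zeta^{\varphi(h_1,\dots,h_j)}$. This is the probability that the linear form $\varphi(\cdot,h_2,\dots,h_j)$ vanishes. The \emph{analytic rank} is $\rk\varphi=-\log\bias\varphi$; for $j=1$ it is $0$ or $\infty$. For $j\ge2$, let $\varphi(h)$ be the $(j-1)$-linear form obtained by fixing the first argument, so that $\bias\varphi=\E_h\bias\varphi(h)$. Lovett \cite{Lov} proved that
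\begin{equation}\label{subadd}
\rk(\varphi\pm\varphi')\le\rk\varphi+\rk\varphi'.
\end{equation}

The Gowers norms of $f:V\to\mathbb C$ are given by $\|f\|_{U^j}^{2^j}=\E\,\Delta_{h_1}\cdots\Delta_{h_j}f(x)$, where $\Delta_hf(x)=f(x+h)\overline{f(x)}$. They satisfy $|\E f|\le\|f\|_{U^j}$.

A map $P:V\to\mathbb R/\mathbb Z$ is a (non-classical) \emph{polynomial of degree at most $j$} if all its $(j+1)$-fold differences vanish. Its $j$-fold difference $d^jP$ is then a $j$-linear form with values in $\frac1p\mathbb Z/\mathbb Z\cong\F_p$. Writing $e(t)=e^{2\pi it}$, we have
\begin{equation}\label{weyl}
|\E\,e(P)|^{2^j}\le\|e(P)\|_{U^j}^{2^j}=\bias d^jP.
\end{equation}
Call a finite group $\cA$ of polynomials \emph{$\beta$-regular} if every nonzero $P\in\cA$ has some degree $j\ge1$ and satisfies $\bias d^jP\le\beta$. Let $\E(f\mid\cA)$ be the conditional expectation of $f$ given the values of all $P\in\cA$. We use the following decomposition theorem.

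\begin{theorem}[\cite{TZ,BFHHL}]\label{decomp}
Fix $s,M\ge1$, $\theta>0$ and a non-increasing function $\beta:\mathbb N\to(0,1)$. There is $L_0$ with the following property. For all $V$ and all $f_1,\dots,f_M:V\to[0,1]$, there is a $\beta(|\cA|)$-regular group $\cA$ of polynomials of degree at most $s$ such that $|\cA|\le L_0$ and
\begin{equation}\label{approx}
\|f_\ell-\E(f_\ell\mid\cA)\|_{U^{s+1}}\le\theta\qquad(1\le\ell\le M).
\end{equation}
\end{theorem}

This is the usual energy increment, in which the inverse theorem of \cite{TZ} alternates with the polynomial regularity lemma of \cite{BFHHL}. The group $\cA$ is generated by the polynomials of the resulting factor. It is regular because a polynomial of degree $j$ and high rank has small $U^j$ norm \cite{TZ}.

\section{Leakage of general linear codes}\label{gene}

We begin with a lower bound. It is a version for noisy channels of the trace and parity attacks of \cite{GW,BDIR,MNPSW}.

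\begin{proposition}\label{lower}
Every linear code $C\ne\F_q^n$ satisfies $\Adv_W(C)\ge\frac12\sigma_p(W)^{d^\perp}$.
\end{proposition}
\begin{proof}
Take $w\in C^\perp$ of weight $d^\perp$ and inputs $a_0,\dots,a_{p-1}$ attaining \eqref{sigma}. Put $\tau_i(x)=a_{\Tr(w_ix)}$. Choose $u(\ell)$ of modulus $1$ such that $u(\ell)\sum_yW(\ell\mid a_y)\zeta^y\ge0$, and let $m(v)$ be the $\mu_v$-mean of $\prod_{i:w_i\ne0}u(\ell_i)$. For uniform $v$, the coordinates of $v+c$ on the support of $w$ are independent and uniform, and $w\cdot v=w\cdot(v+c)$. Therefore
\[
\E_v\,\zeta^{\Tr(w\cdot v)}m(v)=\sigma_p(W)^{d^\perp},\qquad \E_v\,\zeta^{\Tr(w\cdot v)}=0.
\]
So $|m(v)-m(0)|\ge\sigma_p(W)^{d^\perp}$ for some $v$. The left side is at most $2\Adv_W(C)$.
\end{proof}

The matching upper bound needs two lemmas and a counting result. The first lemma is a generalized von Neumann inequality; compare \cite{Ng24}.

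\begin{lemma}\label{vN}
Suppose that $d^\perp>\delta n\ge2$, and put $s=\lceil4/\delta\rceil$. For $1$-bounded functions $f_i$ on $\F_q$ and every $J\subseteq[n]$ with $|J|\le\delta n/2$,
\[
\Big|\E_{c\in C}\prod_{i=1}^nf_i(c_i)\Big|\le\prod_{i\in J}\|f_i\|_{U^{s+1}}.
\]
\end{lemma}
\begin{proof}
Split $[n]\setminus J$ into blocks $B_0,\dots,B_s$ of size at most $\delta n/2$. Replace $c$ by $c+h_0+\dots+h_s$, where $h_l$ is a uniform codeword vanishing on $B_l$. The factors indexed by $B_l$ do not depend on $h_l$, so the Cauchy--Schwarz inequality in $h_0,\dots,h_s$ removes all of them. The restrictions of $c,h_0,\dots,h_s$ to $J$ are independent and uniform in $\F_q^J$. What remains is thus the $U^{s+1}$ norm of $\prod_{i\in J}f_i(x_i)$ on $\F_q^J$, which is the stated product.
\end{proof}

The second lemma lets us use one scale of regularity for almost all coordinates.

\begin{lemma}\label{simul}
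Fix $s,M,\theta$, a number $\eta>0$ and a function $\beta:\mathbb N\to(0,1)$. There is $L^*$ with the following property. Given any number $n$ of $M$-tuples of functions $V\to[0,1]$, there is $L\le L^*$ such that all but at most $\eta n$ of the tuples satisfy \eqref{approx} for some $\beta(L)$-regular group of order at most $L$ and degree at most $s$.
\end{lemma}
\begin{proof}
For a tuple $f$, let $x_L(f)$ be the infimum of those $x$ for which \eqref{approx} holds with an $x$-regular group of order at most $L$ and degree at most $s$. Put $x_L(f)=1$ if there is no such group. Let $X\subseteq[0,1]^{\mathbb N}$ be the closure of the set of all these non-increasing sequences, over all $V$ and $f$.

Every $x\in X$ has a zero coordinate. Otherwise apply Theorem \ref{decomp} with the function $L\mapsto x_L/2$. It shows that every sequence $x(f)$, and hence every point of $X$, lies in the closed set $\bigcup_{L\le L_0}\{x':x'_L\le x_L/2\}$. This is false for $x$ itself.

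Suppose the lemma fails for each $L^*=1,2,\dots$. The empirical distributions of the counterexamples have a weak limit point $\nu$ on the compact space $X$. The sets $\{x_L=0\}$ increase to $X$, so one of them has $\nu$-measure greater than $1-\eta$. For this $L$, the open set $\{x_L<\beta(L)\}$ has measure greater than $1-\eta$ in infinitely many of the counterexamples, a contradiction.
\end{proof}

Let $S_1,\dots,S_n$ be $\F_p$-spaces of $j$-linear forms on $\F_q$. A tuple $\xi\in\prod S_i$ defines the $j$-linear form $\sum_i\xi_i(h_{1,i},\dots,h_{j,i})$ on $C$, which we also call $\xi$. Its analytic rank on $C$ is written $\rk\xi$.

\begin{proposition}\label{count}
Fix $j,b,\kappa\ge1$ and $\delta,\eps\in(0,1]$. There are $\beta\in(0,1)$, $b'$, $\eps'>0$ and $n_0$ with the following property. Suppose that $n\ge n_0$, $d^\perp>\delta n$ and $\Lin_{b'}(C)\le\eps'n$. Suppose that each $S_i$ has dimension at most $b$ and that its nonzero elements have bias at most $\beta$. Then
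\[
\Big|\Big\{\xi\in\prod_iS_i:\rk\xi\le\kappa n\Big\}\Big|\le p^{\eps n}.
\]
\end{proposition}
\begin{proof}
For $j=1$ the set is $C^\perp\cap\prod S_i$, so we take $b'=b$ and $\eps'=\eps$. Let $j\ge2$, and put
\[
m=\lceil8b/\eps\rceil,\quad u_0=\lceil32\kappa/\eps\rceil,\quad \Lambda=2m\kappa,\quad r=\lceil8(u_0\Lambda+2)/\eps\rceil,\quad \kappa'=4(r+1)u_0\Lambda .
\]
Let $\beta',b',\eps'$ be given by the induction hypothesis with $(j-1,rb,\kappa',\delta,1)$ in place of $(j,b,\kappa,\delta,\eps)$. We choose $\beta$ in Step 3, and assume that $n$ is large. Suppose that the set $\cT$ in the statement has more than $p^{\eps n}$ elements.

\emph{Step 1: slices of a form of low rank.} Let $\cB(x)$ be the set of $(j-1)$-linear forms on $C$ of rank at most $xn$. By \eqref{subadd}, $\cB(x)\pm\cB(x')\subseteq\cB(x+x')$. Let $\varphi$ be a $j$-linear form on $C$ of rank at most $xn$, with $x\ge1$. Since $\bias\varphi=\E_h\bias\varphi(h)$,
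\begin{equation}\label{slice}
\Pr_{h\in C}\big(\varphi(h)\in\cB(2x)\big)\ge p^{-xn}-p^{-2xn}\ge p^{-2xn}.
\end{equation}
A maximal family of disjoint translates of the set in \eqref{slice} has at most $p^{2xn}$ members. It follows that
\begin{equation}\label{cover}
\varphi(C)\text{ is covered by }p^{2xn}\text{ translates of }\cB(4x).
\end{equation}

\emph{Step 2: many forms share their slices.} Let $\xi$ be uniform in $\cT$. Independently, let each of $\psi_1,\dots,\psi_{u_0}$ be a sum of $m-1$ independent uniform elements of $\cT$. Define
\[
U_u=\psi_1(C)+\dots+\psi_u(C),\qquad D_u=\{h\in C:\xi(h)\in U_u+\cB((u+1)\Lambda)\},
\]
with $U_0=0$. The $U_u$ are vector spaces. The sets $D_u$ increase with $u$, and $D_0$ has density at least $p^{-2\kappa n}$ by \eqref{slice}. So for some $u<u_0$ the mean of $\log(|D_{u+1}|/|D_u|)$ is at most $\eps n/16$. By Markov's inequality, with probability at least $1/2$,
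\begin{equation}\label{stable}
|D_{u+1}|\le p^{\eps n/8}|D_u|.
\end{equation}

Put $\varphi=\xi+\psi_{u+1}$ and $Z=\{h\in C:\varphi(h)\in\cB(\Lambda)\}$. As $\rk\varphi\le m\kappa n$, the set $Z$ has density at least $p^{-\Lambda n}$. For $h\in Z$ we have $\xi(h)=\varphi(h)-\psi_{u+1}(h)\in U_{u+1}+\cB(\Lambda)$. Hence $Z+D_u\subseteq D_{u+1}$.

Take $h,h'\in Z$ and $d,d'\in D_u$ uniformly and independently. The probability that $h+d=h'+d'$ is at least $1/|D_{u+1}|$ and at most $\Pr(h-h'\in D_u-D_u)/|D_u|$. So \eqref{stable} implies
\begin{equation}\label{good}
\Pr_{h,h'\in Z}\big(\xi(h-h')\in U_u+\cB(2u_0\Lambda)\big)\ge p^{-\eps n/8}.
\end{equation}
The sets $Z$ and $U_u$ depend only on $Y=(\psi_1,\dots,\psi_u,\varphi)$. Let $\cT'(Y)$ be the set of all elements of $\cT$ that satisfy \eqref{good}. We have shown that $\xi\in\cT'(Y)$ with probability at least $1/2$.

The tuple $\varphi$ has entropy at most $bn$, and it is a sum of $m$ independent copies of $\xi$, one of which is $\xi$. The mutual informations of these copies with $\varphi$ are equal and add up to at most $bn$. So the conditional entropy of $\xi$ given $Y$ is at least $\log|\cT|-\eps n/8$. If $|\cT'(Y)|\le p^{\eps n/2}$ held for all $Y$, this entropy would be at most $1+\eps n/4+\frac12\log|\cT|$. That is impossible for large $n$, because $\log|\cT|>\eps n$. We may therefore fix $Y$ with $|\cT'(Y)|>p^{\eps n/2}$.

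Write $U=U_u$, and define
\[
\cT_h=\{\xi\in\cT:\xi(h)\in U+\cB(2u_0\Lambda)\},\qquad \mathcal H=\{h\in C:|\cT_h|\ge p^{\eps n/4}\}.
\]
Averaging \eqref{good} over $\cT'(Y)$ shows that $h-h'\in\mathcal H$ for a proportion at least $\frac12p^{-\eps n/8}$ of the pairs in $Z^2$. Hence $\mathcal H$ has density at least $p^{-2\Lambda n}$ in $C$. By \eqref{cover}, $U$ is covered by $p^{u_0\Lambda n}$ translates of $\cB(2u_0\Lambda)$.

\emph{Step 3: passing to order $j-1$.} For $h^1,\dots,h^r\in C$, consider the linear maps
\[
\Theta_i:S_i^r\to\{(j-1)\text{-linear forms on }\F_q\},\qquad \Theta_i(\alpha_1,\dots,\alpha_r)=\sum_{a=1}^r\alpha_a(h^a_i).
\]
Call $i$ \emph{bad} if $\Theta_i$ sends some nonzero tuple to a form of bias greater than $\beta'$. If $i$ is not bad, then $\Theta_i$ is injective.

Let the $h^a$ be uniform and independent. For a nonzero tuple, the mean bias of its image is the probability that all the linear forms $\alpha_a(\cdot,x_2,\dots,x_j)$ vanish, so it is at most $\beta$. Thus $i$ is bad with probability at most $p^{rb}\beta/\beta'$. Put $\eta=\min(\delta/2,\eps/(8b))$. Any $\lceil\eta n\rceil$ of these events are independent, so there are at least $\eta n$ bad indices with probability at most $2^n(p^{rb}\beta/\beta')^{\eta n}$. Choose $\beta$ to make this less than $p^{-2r\Lambda n}$. Then we can fix $h^1,\dots,h^r\in\mathcal H$ with fewer than $\eta n$ bad indices.

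There are at least $p^{r\eps n/4}$ tuples $(\xi^1,\dots,\xi^r)$ with $\xi^a\in\cT_{h^a}$. For each of them, $\sum_a\xi^a(h^a)$ lies in $U+\cB(2ru_0\Lambda)$, and hence in one of $p^{u_0\Lambda n}$ translates of $\cB(\kappa'/2)$. The components at the bad indices take at most $p^{r\eps n/8}$ values. So at least $p^{(r\eps/8-u_0\Lambda)n}\ge p^{2n}$ tuples give the same translate and agree at the bad indices.

Subtract one of these tuples from each of them, and apply the maps $\Theta_i$. Put $S_i'=0$ for bad $i$ and $S_i'=\Theta_i(S_i^r)$ otherwise. We obtain $p^{2n}$ distinct elements of $\prod S_i'$ of rank at most $\kappa'n$ on $C$. This contradicts the induction hypothesis.
\end{proof}

We can now reduce arbitrary leakage to linear leakage.

\begin{theorem}\label{reduction}
Fix $\delta,\eps\in(0,1]$, an integer $M$ and a side channel $W$ with outputs in $[M]$. There are $b$, $\eps'>0$ and $n_0$ such that the following hold for every linear code $C\ne\F_q^n$ of length $n\ge n_0$ with $d^\perp>\delta n$.

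{\rm (1)} If $\Lin_b(C)\le\eps'n$, then $\Leak_M(C)\le\eps n$.

{\rm (2)} If $\Lin_b(C_T)\le\eps'n$ for all $T$ with $|T|\le\delta n/2$, then $\Adv_W(C)\le(\sigma_p(W)+\eps)^{d^\perp}$.
\end{theorem}
\begin{proof}
For (1) we take $W$ to be the noiseless channel. Fix an attack, and put $f_{i\ell}(x)=W(\ell\mid\tau_i(x))$. All expectations are over a uniform $x\in v+C$, and a function with index $i$ is evaluated at $x_i$. Thus $\mu_v(\boldsymbol\ell)=\E\prod_if_{i\ell_i}$.

\emph{Constants.} Put $s=\lceil4/\delta\rceil$, and take a small $\eta>0$ with $2(s+1)\eta\le\delta/2$. Below, $o_\eta(1)$ denotes a quantity that tends to $0$ with $\eta$ and depends otherwise only on $p,\delta,\eps,M$. There are $p^{o_\eta(1)n}$ subsets of $[n]$ of size at most $2\eta n$.

Choose $\theta$ with $2M\theta^\eta\le\eps/2$. For each $L$, choose $\kappa=\kappa(L)\ge1$ with $Lp^{-\kappa/2^s}\le\eps/(4M)$. Choose $\beta(L)$ with $\beta(L)^{2\eta}<p^{-\kappa}$, and so small that Proposition \ref{count} applies for all $j\le s$ with $(L,2\kappa,\delta/2,\eta)$ in place of $(b,\kappa,\delta,\eps)$.

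Lemma \ref{simul} gives $L\le L^*$ and groups $\cA_i$ for all but $\eta n$ indices $i$. For the exceptional indices put $\cA_i=0$. Finally, choose $b,\eps',n_0$ so that Proposition \ref{count} applies, for every $L\le L^*$, to the codes in the hypotheses. These codes have length at least $n/2$.

\emph{Decomposition.} Write $f_{i\ell}=F_{i\ell}+R_{i\ell}$ with $F_{i\ell}=\E(f_{i\ell}\mid\cA_i)$. Let $\cA_{ij}$ be the subgroup of $\cA_i$ of polynomials of degree at most $j$, so that $\cA_{i0}=0$. The map $d^j$ identifies $\cA_{ij}/\cA_{i,j-1}$ with a space $S_{ij}$ of $j$-linear forms, whose nonzero elements have bias at most $\beta(L)$.

Each $x\in\F_q$ defines a character $P\mapsto e(P(x))$ of $\cA_i$. We regard $F_{i\ell}$ as a function on the character group. At a character that comes from no $x$, we let $(F_{i\ell})_\ell$ be a fixed row of $W$. Then at every point $(F_{i\ell})_\ell$ is a convex combination of rows of $W$.

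Let $F^j_{i\ell}$ be the part of the Fourier series of $F_{i\ell}$ with frequencies in $\cA_{ij}$. It is the average of $F_{i\ell}$ over the cosets of the annihilator $\cA_{ij}^\perp$. Hence $F^s_{i\ell}=F_{i\ell}$, each $F^0_{i\ell}$ is constant, $F^j_{i\ell}\ge0$ and $\sum_\ell F^j_{i\ell}=1$.

For $\alpha=d^jP_0\in S_{ij}$, let $F^{j,\alpha}_{i\ell}$ be the part with frequencies in $P_0+\cA_{i,j-1}$. Explicitly,
\[
F^{j,\alpha}_{i\ell}(\chi)=\E_{\chi'\in\cA_{i,j-1}^\perp}\,F_{i\ell}(\chi\chi')\,\overline{\chi'(P_0)}.
\]
We have $F^j_{i\ell}=\sum_\alpha F^{j,\alpha}_{i\ell}$ and $F^{j,0}_{i\ell}=F^{j-1}_{i\ell}$. If $\alpha\ne0$, then $\chi'(P_0)$ is uniform on the $p$th roots of unity. Therefore, pointwise,
\begin{equation}\label{pointwise}
|F^{j,\alpha}_{i\ell}|\le F^{j-1}_{i\ell},\qquad\text{and}\qquad\sum_\ell|F^{j,\alpha}_{i\ell}|\le\sigma_p(W)\quad\text{if }\alpha\ne0.
\end{equation}

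\emph{Two error estimates.} Expand $\prod_i(F_{i\ell_i}+R_{i\ell_i})$. A term with more than $2\eta n$ factors $R$ has at least $\lceil\eta n\rceil$ of them at non-exceptional indices. By Lemma \ref{vN}, its mean has modulus at most $\theta^{\eta n}$, for every $v$. Summed over all such terms and all $\boldsymbol\ell$, these bounds give at most
\begin{equation}\label{err1}
(2M)^n\theta^{\eta n}\le(\eps/2)^n.
\end{equation}

Next let $|T|\le\delta n/2$ and $1\le j\le s$, and let $\Phi$ be a $1$-bounded function of the coordinates in $T$. Call $\xi\in\prod_{i\notin T}S_{ij}$ \emph{heavy} if it has rank at most $\kappa n$ on $C_T$. In part (1), where we only use $\Phi=1$, we measure the rank on $C$ instead. By Proposition \ref{count}, at most $p^{\eta n}$ tuples are heavy.

Suppose $P_i\in\cA_{ij}$ for $i\notin T$, and $(d^jP_i)_i$ is not heavy. Applying \eqref{weyl} on each coset of the code on which the rank is measured gives $|\E\,\Phi\,e(\sum_iP_i)|\le p^{-\kappa n/2^s}$. There are at most $L^n$ tuples $(P_i)$, and all Fourier coefficients have modulus at most $1$. So
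\begin{equation}\label{err2}
\sum_{\xi\text{ not heavy}}\Big|\E\,\Phi\prod_{i\notin T}F^{j,\xi_i}_{i\ell_i}\Big|\le\Big(\frac{\eps}{4M}\Big)^n.
\end{equation}

\emph{Proof of (1).} Consider a term whose factors $R$ occupy a set $T$ with $|T|\le2\eta n$. Its mean has modulus at most $\E\prod_{i\notin T}F^s_{i\ell_i}$. By \eqref{pointwise} and \eqref{err2},
\[
\E\prod_{i\notin T}F^j_{i\ell_i}\le p^{\eta n}\,\E\prod_{i\notin T}F^{j-1}_{i\ell_i}+M^{-n}\qquad(1\le j\le s).
\]
So the term contributes at most $p^{s\eta n}\big(\prod_{i\notin T}F^0_{i\ell_i}+sM^{-n}\big)$. This bound does not depend on $v$, and its sum over $\boldsymbol\ell$ is $p^{s\eta n}(M^{|T|}+s)$. Summing over $T$ and adding \eqref{err1} gives $\sum_{\boldsymbol\ell}\max_v\mu_v(\boldsymbol\ell)\le p^{o_\eta(1)n}$ for large $n$. This proves (1) when $\eta$ is small.

\emph{Proof of (2).} We may assume that $\sigma_p(W)+\eps<1$. Put $\sigma'=\sigma_p(W)+\eps/2$, so that $(\eps/2)^n\le\sigma'^{\,d^\perp}$. Write
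\[
f_{i\ell}=F^0_{i\ell}+\sum_{j=1}^{s+1}N^j_{i\ell},\qquad N^j_{i\ell}=F^j_{i\ell}-F^{j-1}_{i\ell}\ \ (j\le s),\qquad N^{s+1}_{i\ell}=R_{i\ell}.
\]
Each $N^j_{i\ell}$ is $1$-bounded, and $\sum_\ell|N^j_{i\ell}|\le2$. Expanding $\prod_if_{i\ell_i}$ gives one term for each tuple of disjoint sets $T_1,\dots,T_{s+1}$, where $T_j$ carries the factors $N^j$.

A term with all $|T_j|\le2\eta n$ involves fewer than $d^\perp$ coordinates, so its mean does not depend on $v$. Let $\nu(\boldsymbol\ell)$ be the sum of these means. Group the other terms by the largest $j$ with $|T_j|>2\eta n$. The group $j=s+1$ is bounded by \eqref{err1}.

For $j\le s$, fix $T_{j+1},\dots,T_{s+1}$. Let $T$ be their union, so that $|T|\le2s\eta n$, and let $\Phi_{\boldsymbol\ell}$ be the product of the factors on $T$. The sum of the means over $T_1,\dots,T_j$ is
\[
\sum_{\xi:\ \mathrm{wt}(\xi)>2\eta n}\E\,\Phi_{\boldsymbol\ell}\prod_{i\notin T}F^{j,\xi_i}_{i\ell_i},
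\]
where $\mathrm{wt}(\xi)$ counts the nonzero components of $\xi$. By \eqref{err2}, the tuples that are not heavy contribute at most $(\eps/2)^n$ after summing moduli over $\boldsymbol\ell$.

A heavy $\xi$ in this sum has weight at least $d^\perp-|T|$. Indeed, otherwise the coordinates of $C_T$ on its support are independent and uniform. Its bias is then the product of the biases of its components, which is at most $\beta(L)^{2\eta n}<p^{-\kappa n}$. By \eqref{pointwise}, each heavy $\xi$ therefore contributes at most $2^{|T|}\sigma'^{\,d^\perp-|T|}$ after summing moduli over $\boldsymbol\ell$.

There are at most $p^{\eta n}$ heavy tuples, and $p^{o_\eta(1)n}$ choices of $j$ and $T_{j+1},\dots,T_{s+1}$. So for every $v$,
\[
\sum_{\boldsymbol\ell}|\mu_v(\boldsymbol\ell)-\nu(\boldsymbol\ell)|\le p^{o_\eta(1)n}\sigma'^{\,d^\perp}.
\]
As $d^\perp>\delta n$, the right side is at most $(\sigma_p(W)+\eps)^{d^\perp}$ when $\eta$ is small. The triangle inequality gives (2).
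\end{proof}

Combining part (1) with \eqref{easy} gives a criterion.

\begin{corollary}\label{criterion}
Consider a sequence of linear codes over fields of characteristic $p$, with $n\to\infty$ and $d^\perp/n$ bounded away from $0$. Then $\Leak_M(C)=o(n)$ for every $M$ if and only if $\Lin_b(C)=o(n)$ for every $b$.
\end{corollary}

\begin{remark}
A large dual distance is not enough. If $C$ is the $\F_q$-span of an $[n,k]$ code over $\F_p$, then the two codes have the same dual distance, but $\Lin_1(C)\ge n-k$ for every $q$.
\end{remark}

\section{Linear leakage of algebraic geometry codes}\label{curves}

In this section we extend the constants to $\overline\F=\overline\F_q$ and write $K=\overline\F(\mathcal X)$. Choose a point $O$ different from the $P_i$, and put $A_k=\cL(\lfloor k\rfloor O)$. Choose a function $x$ whose only pole is $O$, of order $2g+1$ or $2g+2$ and prime to $p$. The zero divisor $Z$ of $dx$ has degree at most $4g+1$. Let $\partial_j$ be the $j$th Hasse derivative with respect to $x$. Then
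\begin{equation}\label{poles}
\partial_jA_k\subseteq\cL(\lfloor k\rfloor O+j^2Z).
\end{equation}

To see this, let $t$ be a local parameter at a point $P$. The chain rule gives $\partial_j^{(t)}z=\sum_{l\le j}B_{jl}\partial_lz$, where $B_{jl}$ is the coefficient of $u^j$ in $(x(t+u)-x(t))^l$. In particular $B_{jj}=(dx/dt)^j$. For $P\ne O$ the $B_{jl}$ are regular, and induction gives $v_P(\partial_jz)\ge-j^2v_P(dx)$. At $O$ we have $v_O(B_{jl})\ge lv_O(x)-j$, with equality for $l=j$. Induction then gives $v_O(\partial_jz)\ge v_O(z)-jv_O(x)\ge v_O(z)$.

The next lemma is the interpolation step of \cite{BCPZZ}, carried over to curves.

\begin{lemma}\label{interp}
Fix $\theta\in(0,1/10)$ and $L\ge1$. For every sufficiently large $d$ there are $B$ and $\gamma>0$ with the following property. Suppose that $g+1\le\gamma n$, and let $S_1,\dots,S_n\subseteq\overline\F$ have size at most $L$. Then there is a nonzero $\Psi\in K[Y_0,\dots,Y_d]$ of degree at most $B$ such that
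\[
\Psi(z,\partial_1z,\dots,\partial_dz)=0
\]
for every $z\in A_{(1-6\theta)n}$ with $z(P_i)\in S_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $N(w)$ be the number of $(e_1,\dots,e_d)\in\mathbb Z_{\ge0}^d$ with $\sum_jje_j\le w$, and put $H_d=\sum_{j\le d}1/j$. Comparison with a simplex shows that, as $w\to\infty$, $N(w)\sim w^d/(d!)^2$ and the mean of $\sum_je_j$ over these tuples is asymptotic to $wH_d/(d+1)$.

Take $w=(1+\theta)m(d+1)/H_d$ with $m$ an integer. As $m\to\infty$,
\[
\frac{N(w+m)}{N(w)}\to\Big(1+\frac{H_d}{(1+\theta)(d+1)}\Big)^d\le\exp\Big(\frac{H_d}{1+\theta}\Big)=O(d^{1/(1+\theta)}).
\]
For large $d$ we can thus fix $m\ge d$ with $N(w+m)/N(w)<\theta^3d/(4L)$. By Markov's inequality we may also assume that at least $\theta N(w)$ of the tuples satisfy $\sum_je_j\le(1+3\theta)m$.

We seek $\Psi$ as a combination of the monomials $Y_0^{e_0}\cdots Y_d^{e_d}$, with $(e_1,\dots,e_d)$ one of these tuples and $e_0\le\theta m$, and with coefficients in $A_{\theta mn}$. The degree is at most $B=(1+4\theta)m$. For small $\gamma$, the space of such $\Psi$ has dimension at least $\frac12\theta^3m^2nN(w)$ over $\overline\F$.

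Let $P_i$ lie outside the support of $Z$, so that $t=x-x(P_i)$ is a local parameter, and let $y\in S_i$. Expand the coefficients of $\Psi$ in $t$, and substitute
\[
Y_0=y-\sum_{j=1}^d(-t)^jY_j+U.
\]
We require the coefficient of $t^lU^aY_1^{e_1}\cdots Y_d^{e_d}$ to vanish whenever $l+(d+1)a<m$. Only monomials with $\sum_jje_j\le w+l$ occur. So each pair $(i,y)$ imposes at most $(2m^2/d)N(w+m)$ linear conditions. The total is less than the dimension, and a nonzero $\Psi$ exists.

Now let $z$ be as in the statement. The identity $z(P_i)=\sum_{j\ge0}(-t)^j\partial_jz$ shows that, for $y=z(P_i)$ and $Y_j=\partial_jz$, the variable $U$ takes a value divisible by $t^{d+1}$. Hence $\Psi(z,\dots,\partial_dz)$ has at least $m(n-\deg Z)$ zeros, counted with multiplicity. By \eqref{poles}, its number of poles is at most
\[
\theta mn+(1+4\theta)(1-6\theta)mn+Bd^2\deg Z\le(1-\theta)mn+Bd^2(4g+1).
\]
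For small $\gamma$ there are more zeros than poles, so the function is zero.
\end{proof}

We also need a finite form of Artin's theorem on the algebraic independence of additive maps.

\begin{lemma}\label{artin}
Let $\cV$ be an $\F_p$-vector space, and let $\phi_1,\dots,\phi_N:\cV\to K$ be additive maps that are linearly independent over $K$. Then the products $\prod_a\phi_a^{e_a}$ with $0\le e_a<p$ are linearly independent over $K$.
\end{lemma}
\begin{proof}
Choose $z_1,\dots,z_N\in\cV$ with $\det(\phi_a(z_l))\ne0$. On the elements $\sum_lc_lz_l$ with $c\in\F_p^N$, the $\phi_a$ are independent linear forms in $c$. Take a nonzero combination of the products, as a polynomial in $c$. Its homogeneous part of top degree lies outside the ideal $(\phi_1^p,\dots,\phi_N^p)=(c_1^p,\dots,c_N^p)$. So it contains a monomial in $c$ with all exponents less than $p$. This monomial survives reduction modulo the $c_l^p-c_l$. Hence the combination is a nonzero function on $\F_p^N$.
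\end{proof}

\begin{proposition}\label{linear}
Fix $\rho\in(0,1)$, $b\ge1$ and $\eps>0$. There is $\gamma>0$ with the following property. Suppose that $g+1\le\gamma n$, and let $H$ be a divisor with support disjoint from $D$ and $\deg H\le(1-\rho)n$. Let $\cV\subseteq\cL(H)$ be an $\F_p$-subspace such that $\{z(P_i):z\in\cV\}$ has dimension at most $b$ over $\F_p$ for every $i$. Then $\dim_{\F_p}\cV\le\eps n$.
\end{proposition}
\begin{proof}
Put $k=\lfloor(1-2\rho/3)n\rfloor$. For small $\gamma$, the space $\cL(kO-H)$ contains a nonzero function, and multiplying by it preserves the hypothesis on the values. So we may assume that $\cV\subseteq A_k$.

Put $\theta=\rho/18$, $r=\lceil4b/\eps\rceil$ and $L=p^{br}$. Let $Q$ be a power of $p$ so large that Lemma \ref{interp} applies with $d=Q-1$. Let $B$ be given by that lemma, and choose $a_0$ with $B<p^{a_0+1}$.

Let $K_0\subset K$ be the subfield of $Q$th powers. Every $z\in K$ is uniquely $\sum_{u=0}^{Q-1}x^uz_u$ with $z_u\in K_0$. By a \emph{relation} we mean an expression
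\[
R(z)=\sum_{a=0}^{a_0}\sum_{u=0}^{Q-1}c_{ua}z_u^{p^a}\qquad(c_{ua}\in K_0).
\]
Its \emph{linear part} is the $K_0$-linear form $\sum_uc_{u0}z_u$ on $K$. For $f\in K$, the expression $R(fz)$ is again a relation, and its linear part is that of $R$ evaluated at $fz$. Let $\mathcal R$ be the $K_0$-space of linear parts of the relations that vanish on $\cV$.

\emph{Step 1: $\dim\mathcal R\ge Q-Q/r$.} Let $f_1,\dots,f_r\in\overline\F[x]$ be any polynomials of degree less than $Q$, and put $\cV'=f_1\cV+\dots+f_r\cV$. For small $\gamma$ we have $\cV'\subseteq A_{(1-6\theta)n}$. The elements of $\cV'$ take at most $L$ values at each $P_i$.

Apply Lemma \ref{interp} to $\cV'$, and write the exponents in $\Psi$ in base $p$. By Lemma \ref{artin}, the additive maps $z\mapsto(\partial_jz)^{p^a}$, for $j<Q$ and $a\le a_0$, are linearly dependent over $K$ on $\cV'$. The formulas $\partial_jz=\sum_u\binom ujx^{u-j}z_u$ are unitriangular, so the maps $z\mapsto z_u^{p^a}$ are dependent too. Expanding the coefficients in a basis of $K$ over $K_0$ gives a nonzero relation that vanishes on $\cV'$.

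Let $a$ be the least level at which this relation has a nonzero coefficient. Expand its coefficients in a basis of $K_0$ over the subfield of $p^a$th powers, and take $p^a$th roots. One of the resulting relations vanishes on $\cV'$ and has a nonzero linear part $\lambda$. Since $f_l\cV\subseteq\cV'$, the form $z\mapsto\lambda(f_lz)$ belongs to $\mathcal R$ for every $l$.

Fix a nonzero $K_0$-linear form $\lambda_0$ on $K$. Every such form is $z\mapsto\lambda_0(wz)$ for a unique $w\in K$, so we may identify $\mathcal R$ with a $K_0$-subspace of $K$. We have shown that every tuple $(f_1,\dots,f_r)$ lies in the image of
\[
K^*\times\mathcal R^r\to K^r,\qquad(w,y_1,\dots,y_r)\mapsto(y_1/w,\dots,y_r/w).
\]
In coordinates over $K_0$, this map is given by $rQ$ rational functions of $Q+r\dim\mathcal R$ variables, defined wherever $w\neq0$. Its image contains all points with coordinates in the infinite subfield $\overline\F$ of $K_0$, so it lies in no hypersurface. The $rQ$ functions are therefore algebraically independent, and $Q+r\dim\mathcal R\ge rQ$.

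\emph{Step 2: the span of $\cV$ is small.} Put a basis of $\mathcal R$ in reduced echelon form. We obtain a set $I\subseteq\{0,\dots,Q-1\}$ with $|I|\le Q/r$ such that, for every $u\notin I$ and $z\in\cV$,
\begin{equation}\label{echelon}
z_u=\sum_{v\in I}c_{uv0}\,z_v+\sum_{a=1}^{a_0}\sum_{v=0}^{Q-1}c_{uva}\,z_v^{p^a},
\end{equation}
with coefficients in $K_0$ that do not depend on $z$. Choose a point $P\ne O$ at which these coefficients are regular and $t=x-x(P)$ is a local parameter. The coefficients lie in $\overline\F[[t^Q]]$. For $z\in A_k$ we can write $z_u=\sum_{\nu\ge0}\pi_{u\nu}(z)t^{Q\nu}$, where the $\pi_{u\nu}$ are $\overline\F$-linear forms.

Put $N=\lfloor k/Q\rfloor$. If $\pi_{u\nu}(z)=0$ for all $u$ and all $\nu\le N$, then $z$ vanishes at $P$ to order greater than $k$, so $z=0$. Hence the dimension of the $\overline\F$-span of $\cV$ equals the dimension of the space of functions on $\cV$ spanned by these $\pi_{u\nu}$.

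Let $\mathcal M$ be the $\overline\F$-space of functions on $\cV$ spanned by
\[
\pi_{v\nu}^{p^a}\quad(v\in I,\ \nu\ge1,\ p^a\nu\le N)\qquad\text{and}\qquad\pi_{v0}^{p^a}\quad(0\le v<Q,\ p^a\le p^{a_0}N).
\]
We claim that $\pi_{u\nu}^{p^a}\in\mathcal M$ for all $u$ whenever $\nu\ge1$ and $p^a\nu\le N$. We use induction on $\nu$, and may assume $u\notin I$. Take the coefficient of $t^{Q\nu}$ in \eqref{echelon} and raise it to the power $p^a$. This writes $\pi_{u\nu}^{p^a}$ as a combination of two kinds of functions. The first are the $\pi_{v\mu}^{p^a}$ with $v\in I$ and $\mu\le\nu$, which lie in $\mathcal M$. The second are the $\pi_{v\mu}^{p^{a+a'}}$ with $1\le a'\le a_0$ and $p^{a'}\mu\le\nu$. These lie in $\mathcal M$ by definition if $\mu=0$, and by induction if $\mu\ge1$. This proves the claim.

It follows that the span of $\cV$ has dimension at most
\[
\dim\mathcal M\le2|I|N+Q(a_0+1+\log N)\le2n/r+O(\log n).
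\]
Since $k<n$, evaluation at the $P_i$ is injective on this span. So it is injective on some set of at most $\dim\mathcal M$ of the points. Each point contributes at most $b$ to the $\F_p$-dimension of $\cV$. Hence $\dim_{\F_p}\cV\le\eps n/2+O(\log n)$, which is at most $\eps n$ for small $\gamma$.
\end{proof}

\section{LCD codes that resist side channels}\label{expl}

We now combine the two previous sections.

\begin{theorem}\label{main}
Fix a prime $p$, numbers $\rho,\eps\in(0,1)$, an integer $M$ and a side channel $W$. There is $\gamma>0$ with the following property. Let $q$ be any power of $p$. Let $C=\mathcal{GC}(D,G,\mathbf a)\ne\F_q^n$ be a code on any curve of genus $g$ over $\F_q$, with $\deg G\ge\rho n$ and $g+1\le\gamma n$. Then
\[
\Leak_M(C)\le\eps n\qquad\text{and}\qquad\tfrac12\,\sigma_p(W)^{d^\perp}\le\Adv_W(C)\le\big(\sigma_p(W)+\eps\big)^{d^\perp}.
\]
\end{theorem}
\begin{proof}
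The lower bound is Proposition \ref{lower}. Put $\delta=\rho/2$. For small $\gamma$ we have $d^\perp>\delta n$. Let $b,\eps',n_0$ be constants for which part (1) of Theorem \ref{reduction} holds for $M$ and part (2) holds for $W$.

Let $|T|\le\delta n/2$. The dual of $C_T$ is obtained by deleting the coordinates in $T$ from $C^\perp$. So it consists of scaled evaluations of $\cL(H)$ at $n-|T|$ points. By \eqref{dual},
\[
\deg H\le(1-\rho/2)n\le(1-\rho/4)(n-|T|).
\]
Scaling a coordinate preserves the dimension of an $\F_p$-subspace. Proposition \ref{linear} therefore gives $\Lin_b(C_T)\le\eps'n$ for small $\gamma$. Theorem \ref{reduction} now gives both upper bounds.
\end{proof}

For a code of dimension $k$ and genus $o(n)$ we have $d^\perp=k+o(n)$, while every linear code of dimension $k$ has $d^\perp\le k+1$. So by Proposition \ref{lower}, no linear mask of the same dimension has a better exponent. If $\sigma_p(W)=1$, the attack in that proposition recovers $\Tr(w\cdot v)$ with certainty, and every linear mask $C\neq\F_q^n$ fails.

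\subsection{LCD codes from elliptic, hyperelliptic and Hermitian curves}

\begin{corollary}\label{mtq}
Consider a sequence of the elliptic, hyperelliptic or Hermitian LCD codes of \cite[Sections IV and V]{MTQ}, in a fixed characteristic $p$, with length $n\to\infty$ and dimension $k$ satisfying $\rho n\le k<n$. Then for every $M$ and every side channel $W$,
\[
\Leak_M(C)=o(n),\qquad \Adv_W(C)=\big(\sigma_p(W)+o(1)\big)^k.
\]
\end{corollary}
\begin{proof}
The genus is $1$, $O(n^{1/2})$ and $O(n^{2/3})$ in the three cases. Apply Theorem \ref{main}.
\end{proof}

\begin{example}
Take the elliptic LCD codes over $\F_{2^m}$ of rate $1/100$. Let each symbol leak $100$ bits of the attacker's choice. Suppose that each such observation is independently replaced by a random one with probability $\nu>0$. Then $\sigma_2(W)=1-\nu$, and the advantage is $(1-\nu+o(1))^k$, however small $\nu$ is. Simulating this channel by probing would require $\nu$ to be at least about $0.99$. If $\nu=0$, some information must leak, but the $100n$ observed bits reveal only $o(n)$ bits about the data.
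\end{example}

\subsection{LCD codes over a fixed field}

\begin{corollary}
Fix $p$, a rate $\rho\in(0,1)$, $\eps\in(0,1)$, an integer $M$ and a side channel $W$. For every sufficiently large square power $q$ of $p$, there is an infinite family of LCD AG codes over $\F_q$ with rate tending to $\rho$ and relative distance at least
\[
1-\rho-\frac1{\sqrt q-1}-o(1),
\]
all of which satisfy $\Leak_M(C)\le\eps n$ and $\Adv_W(C)\le(\sigma_p(W)+\eps)^{d^\perp}$.
\end{corollary}
\begin{proof}
The curves of Garcia and Stichtenoth \cite{GS} have $n/g\to\sqrt q-1$. For large $q$, Theorem \ref{main} applies to the codes with $\deg G=\lceil\rho n\rceil+g$ on these curves, for every $\mathbf a$. Since $q>3$, the vector $\mathbf a$ can be chosen to make the code LCD \cite{CMTQP}.
\end{proof}

\subsection{The projective line and Shamir's scheme}

In Shamir's scheme with threshold $t$, the shares of $s\in\F_q$ are the values at $n$ distinct nonzero points of a random polynomial of degree less than $t$ with constant term $s$.

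\begin{corollary}
Fix $p$, $\rho>0$ and a side channel $W$. For Shamir's scheme over any field of characteristic $p$, with any evaluation points and $\rho n\le t\le n$, the largest advantage in distinguishing two secrets is $(\sigma_p(W)+o(1))^t$ as $n\to\infty$. In particular, the scheme withstands arbitrary noiseless leakage with $M$ values per share if and only if $M<p$.
\end{corollary}
\begin{proof}
The share vector is uniform on $s(1,\dots,1)+C$, where $C$ is a code on the projective line with dimension $t-1$ and $d^\perp=t$. The upper bound is Theorem \ref{main}. For a uniform secret, any $t$ shares are independent and uniform. So the proof of Proposition \ref{lower} applies with $v=s(1,\dots,1)$. Finally, the noiseless channel on $[M]$ has $\sigma_p<1$ exactly when $M<p$.
\end{proof}

\begin{example}
For $p=3$ and one noiseless bit, \eqref{sigma} gives $\sigma_3=(|1+\zeta|+1)/3=2/3$. So at every positive rate, the best one-bit attack on Shamir's scheme over $\F_{3^m}$ has advantage $(2/3+o(1))^t$.
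\end{example}

\section{Conclusion}

In fixed characteristic, we determined the exponential rate of the best local side-channel attack on AG codes of positive rate and small genus, including the LCD codes of \cite{MTQ}. It depends only on the dual distance, the characteristic and the channel. The proof rests on a general criterion: a code with large dual distance leaks little under arbitrary bounded functions exactly when it leaks little under linear ones. It would be useful to have explicit constants, to allow the number of leaked bits to grow with the field, and to extend the analysis from stored words to masked computation.

\end{document}
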